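\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spinh}{\mathrm{Spin}^h}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BSpin}{\mathrm{BSpin}}
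\newcommand{\BSpinh}{\mathrm{BSpin}^h}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\MSpinc}{\mathrm{MSpin}^c}
\newcommand{\MSpinh}{\mathrm{MSpin}^h}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ksp}{\mathrm{ksp}}

\begin{document}

\title{Projective spaces detect the splitting of Spin$^h$ cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchanan and McKean showed that KSp-characteristic classes split the spectrum MSpin$^h$ at 2 into Eilenberg--Mac Lane spectra, connective covers of symplectic K-theory, and suspensions of the fiber of $\ko\to H\Z/2\Z$. We give a short proof of their theorem. Once the cohomology of MSpin$^h$ is known abstractly, up to free summands, a Nakayama argument reduces the splitting to a classical fact: the Pontryagin numbers of products of even complex projective spaces form a matrix of odd determinant. The argument applies to every choice of lifts of the characteristic classes.
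\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Anderson, Brown, and Peterson \cite{ABP67} used $K$-theoretic characteristic classes to decompose $\MSpin$ and $\MSpinc$ at the prime 2. The quaternionic member of this family is $\MSpinh$, the Thom spectrum of the groups $\Spinh(n)=\Spin(n)\times_{\{\pm1\}}\mathrm{Sp}(1)$. Its 2-local homotopy type was found independently by Mills \cite{Mil23} and by Buchanan--McKean \cite{BM26}, and the latter authors realized the decomposition by $\KSp$-characteristic classes. The purpose of this note is to give a short proof of their theorem.

Write $|I|$ for the sum of a partition $I$, and let $\Part_{\mathrm{even}}$ and $\Part_{\mathrm{odd}}$ be the sets of partitions with even and odd sum. The symbol $\langle n\rangle$ denotes the cover of a spectrum obtained by killing its homotopy groups in degrees below $n$.

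\begin{thm}[{\cite[Theorem 1.1]{BM26}}]\label{thm:main}
Let $F$ be the fiber of the non-zero map $\ko\to H\Z/2\Z$. There is a set $Z\subset H^*(\MSpinh;\Z/2\Z)$ of homogeneous classes and a map of spectra
\[
\MSpinh\to\bigvee_{I\in\Part_{\mathrm{even}}}\ksp\langle4|I|\rangle\vee\bigvee_{I\in\Part_{\mathrm{odd}}}\Sigma^{4|I|}F\vee\bigvee_{z\in Z}\Sigma^{\deg z}H\Z/2\Z
\]
that is a $2$-local equivalence.
\end{thm}

The map is defined before localization. Its component indexed by $I$ is a lift of the $\KSp$-Pontryagin class $\kappa^I$, and we show that any choice of lifts will do.

Let $Y$ be the wedge of the summands indexed by partitions, and let $f:\MSpinh\to Y$ be the map given by these lifts. We use only two facts. First, $H^*\MSpinh$ and $H^*Y$ are abstractly isomorphic up to free summands. Second, $f$ pulls the bottom classes of the summands of $Y$ back to classes that are linearly independent modulo Steenrod decomposables; this is seen by evaluating on products of projective spaces. The first fact turns $f^*$ into an endomorphism of $H^*Y$, and the second forces that endomorphism to be invertible.

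Since the splitting is given by characteristic classes, we also recover the detection theorem of Buchanan and McKean.

\begin{thm}[{\cite[Theorem 1.2]{BM26}}]\label{thm:numbers}
The cobordism class of a closed $\Spinh$-manifold determines, and is determined by, its $\KSp$-characteristic numbers and its Stiefel--Whitney numbers.
\end{thm}

\begin{rem}
The proof in \cite{BM26} selects particular lifts and computes their effect on cohomology, which requires integral calculations for $K(\Z,3)$ and $\mathrm{BO}\langle8\rangle$. It then computes the Margolis homology of $f^*$ by comparison with the splitting of $\MSpinc$, and proves injectivity using the coaction of $H^*\MSpin$. None of these steps is needed here. Mills \cite{Mil23} computes $H^*\MSpinh$ abstractly and then invokes Stolz's splitting theorem for $\MSpin$-module spectra \cite[Corollary 4.2]{Stolz94}. This gives the 2-local homotopy type, but it does not express the splitting by characteristic classes. Our argument replaces Stolz's theorem by an elementary one and identifies the map at the same time.

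Several ingredients are borrowed, although we include their proofs. The classes $\kappa^I$, the spectrum $F$, and Lemma~\ref{lem:lift} are from \cite[\S5]{BM26}. Section~\ref{sec:margolis} is Mills's calculation, carried out only up to free summands; it includes calculations of Freed--Hopkins \cite[Appendix D]{FH21} and Adams--Priddy \cite{AP76}. Filtering by the bottom degrees of summands goes back to \cite{ABP67} and is also used in \cite{BM26}. What is new is the reduction of the splitting to Pontryagin numbers, in Proposition~\ref{prop:indecomposable} and Section~\ref{sec:splitting}.
\end{rem}

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:facts} fixes notation and states the classical results that we use.
\item In Section~\ref{sec:classes} we construct $f$ and evaluate it on projective spaces.
\item In Section~\ref{sec:margolis} we determine $H^*\MSpinh$ up to free summands.
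\item We prove Theorem~\ref{thm:main} in Section~\ref{sec:splitting} and Theorem~\ref{thm:numbers} in Section~\ref{sec:numbers}.
\end{itemize}

\section{Quick facts about $\KSp$, $\MSpin$, and $\MSpinh$}\label{sec:facts}

This section collects the background. The substantial inputs are the theorems of Stong, Adams--Margolis, and Anderson--Brown--Peterson stated below.

\begin{notn}
Cohomology has coefficients in $\F=\Z/2\Z$ unless indicated otherwise. Let $\A$ be the Steenrod algebra, $\A_+$ its augmentation ideal, and $\A_1$ the subalgebra generated by $\Sq^1$ and $\Sq^2$. Modules are graded and homomorphisms preserve degree. For an $\A_1$-module $B$, put $B_\A=\A\otimes_{\A_1}B$. Since $\A$ is free over $\A_1$, this functor is exact and $B\subset B_\A$. We often omit the symbol $\otimes$ between elements.

Let $\Part$ be the set of all partitions, including the empty one, and let $\Part_1$ be the set of those with no part equal to 1.
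\end{notn}

\subsection{Steenrod modules}
The algebra $\A_1$ has the defining relations $\Sq^1\Sq^1=0$ and $\Sq^2\Sq^2=\Sq^3\Sq^1$, where $\Sq^3=\Sq^1\Sq^2$. We need three small $\A_1$-modules.

\begin{defn}\leavevmode
\begin{enumerate}[(i)]
\item The \emph{joker} $J=\Sigma^2\A_1/\A_1\Sq^3$ has a basis $x_2,\dots,x_6$, indexed by degree. The non-zero actions of $\Sq^1$ and $\Sq^2$ are
\[
\Sq^1x_2=x_3,\quad\Sq^1x_5=x_6,\quad\Sq^2x_2=x_4,\quad\Sq^2x_3=x_5,\quad\Sq^2x_4=x_6.
\]
\item The \emph{question mark} $Q=\A_1/(\A_1\Sq^1+\A_1\Sq^2\Sq^3)$ has basis $q_0$, $q_2=\Sq^2q_0$, and $q_3=\Sq^1q_2$.
\item The \emph{elephant} $E$ is the desuspension of the augmentation ideal of $\A_1$. It is generated by $e_0=\Sq^1$ and $e_1=\Sq^2$, of degrees 0 and 1. The relations of $\A_1$ give the defining relations $\Sq^1e_0=0$ and $\Sq^2e_1=\Sq^3e_0$. Note that $\Sq^3e_0\neq0$.
\end{enumerate}
\end{defn}

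The elements $Q_0=\Sq^1$ and $Q_1=\Sq^3+\Sq^2\Sq^1$ are primitive and square to zero. The \emph{Margolis homology} of an $\A_1$-module $B$ consists of the groups $H(B;Q_i)=\ker Q_i/\operatorname{im}Q_i$ for $i=0,1$. These have long exact sequences and a K\"unneth isomorphism.

\begin{thm}[{Adams--Margolis \cite[Theorem 3.1]{AM71}}]\label{thm:AM}
A bounded below $\A_1$-module of finite type is free if and only if its Margolis homology vanishes.
\end{thm}

\subsection{Connective covers}
We identify $\KSp$ with the $\KO$-module $\Sigma^{-4}\KO$. Complexification and Bott periodicity give a $\KO$-module map $c:\KSp\to\KU$. On $\pi_{4m}\cong\Z$, this map is multiplication by $\pm2$ for even $m$ and by $\pm1$ for odd $m$.

\begin{thm}[{Stong \cite[p.~295]{Sto68}}]\label{thm:stong}
There are isomorphisms $H^*\ko\cong(\F)_\A$, $H^*\ko\langle2\rangle\cong J_\A$, and $H^*\ksp=\Sigma^{-4}H^*\ko\langle4\rangle\cong Q_\A$.
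\end{thm}

\begin{notn}
For $m\geq0$, define spectra $K_m$ and $Y_m$ and an $\A_1$-module $J_m$ as follows.
\[
\begin{array}{c|ccc}
 & K_m & Y_m & J_m\\ \hline
m=2k & \ko\langle8k\rangle & \ksp\langle8k\rangle & \Sigma^{8k}\F\\
m=2k+1 & \ko\langle8k+2\rangle & \Sigma^{8k+4}F & \Sigma^{8k}J
\end{array}
\]
Thus $H^*K_m\cong(J_m)_\A$. There is a canonical map $Y_m\to\KSp$. For odd $m$, it is the composite $\Sigma^{4m}F\to\Sigma^{4m}\ko\simeq\ksp\langle4m\rangle\to\KSp$.
\end{notn}

\begin{lem}\label{lem:Y}\leavevmode
\begin{enumerate}[(i)]
\item We have $\pi_nY_m=0$ for $n<4m$, and $\pi_*Y_m\to\pi_*\KSp$ is injective. The composite $\pi_{4m}Y_m\to\pi_{4m}\KU\cong\Z$ is an isomorphism onto $2\Z$.
\item The module $H^*Y_m$ is $\Sigma^{4m}Q_\A$ for even $m$ and $\Sigma^{4m}E_\A$ for odd $m$.
\end{enumerate}
\end{lem}
\begin{proof}
For even $m$, both claims follow from the facts above and Bott periodicity. For odd $m$, use the fiber sequence $F\to\ko\to H\Z/2\Z$. It shows that $\pi_*F\to\pi_*\ko$ is an isomorphism, except in degree 0, where it is an inclusion of index 2. This gives (i). It also shows that $\Sigma H^*F$ is the kernel of the surjection $\A\to(\F)_\A$, which is $\Sigma E_\A$.
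\end{proof}

\subsection{$\KO$-Pontryagin classes and $\MSpin$}
The total $\KO$-Pontryagin class $\sum_i\pi^it^i$ of \cite{ABP66} takes direct sums to products, and its value on an oriented plane bundle $L$ is $1+(L-2)t$. For $I=(i_1,\dots,i_r)$, put $\pi^I=\pi^{i_1}\cdots\pi^{i_r}\in\KO^0(\BSO)$, and let $p_I=p_{i_1}\cdots p_{i_r}$ be the corresponding product of ordinary Pontryagin classes. Since $e^x+e^{-x}-2=x^2+\cdots$, the splitting principle gives
\begin{equation}\label{eq:ch}
\ch(\pi^I\otimes\mathbb{C})=p_I+\text{terms of higher degree}.
\end{equation}

\begin{thm}[{Anderson--Brown--Peterson \cite[\S2]{ABP67}; see also \cite[Chapter XI]{Sto68}}]\label{thm:ABP}\leavevmode
\begin{enumerate}[(i)]
\item For every $I\in\Part$, the class $\pi^I\in\KO^0(\BSO)$ lifts to $K_{|I|}^0(\BSO)$.
\item The $\A$-module $H^*\MSpin$ is the direct sum of $\bigoplus_{I\in\Part_1}H^*K_{|I|}$ and a free module.
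\end{enumerate}
\end{thm}

\subsection{$\Spinh$-cobordism}
Let $V$ be the universal bundle over $\BSO(3)$, and let $X=\Sigma^{-3}\MSO(3)$ be the Thom spectrum of $V-3$.

\begin{lem}[{Freed--Hopkins \cite[\S10]{FH21}}]\label{lem:shear}
There is an equivalence $\BSpinh\simeq\BSpin\times\BSO(3)$ under which the universal stable bundle $\nu$ becomes $W\oplus(V-3)$, where $W$ is the universal spin bundle. Hence $\MSpinh\simeq\MSpin\wedge X$.
\end{lem}
\begin{proof}
The space $\BSpinh$ is the fiber of $w_2(\nu)+w_2(V):\BSO\times\BSO(3)\to K(\F,2)$. The self-equivalence $(W,V)\mapsto(W\oplus(V-3),V)$ pulls this class back to $w_2(W)$.
\end{proof}

Let $\varphi^h:\MSpinh\to\KSp$ be the quaternionic Atiyah--Bott--Shapiro map \cite[\S9.2.2]{FH21}, \cite{Hu22}. We use only that $\varphi^h$ is an isomorphism on $\pi_0\cong\Z$ \cite[Theorem 3.23]{Hu22}.\footnote{A map with this property can also be written down directly. The group $\SO(3)$ acts on the algebra $\mathbb{H}=\mathbb{R}\oplus\mathbb{R}^3$ by automorphisms. Applied to left multiplication on $\mathbb{H}$, the difference construction gives a class in $\widetilde{\KO}{}^0(\Sigma\MSO(3))=\KSp^0(X)$ that restricts to the generator of $\widetilde{\KO}{}^0(S^4)$. Multiply it by the orientation $\MSpin\to\KO$.} Since $\MSpinh$ is connective, $\varphi^h$ factors through $\ksp$.

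\section{$\KSp$-Pontryagin and elephant classes}\label{sec:classes}

We now construct the components of the splitting and evaluate them on manifolds. As usual, a $\Spinh$-structure on a manifold is a structure on its stable normal bundle $\nu$.

\begin{defn}
The \emph{$\KSp$-Pontryagin class} $\kappa^I=\pi^I(\nu)\cdot\varphi^h$ is the composite
\[
\MSpinh\to\BSO_+\wedge\MSpinh\xrightarrow{\pi^I\wedge\varphi^h}\KO\wedge\KSp\to\KSp,
\]
whose first map comes from the Thom diagonal. The \emph{$\KSp$-characteristic numbers} of a closed $\Spinh$-manifold $M$ of dimension $n$ are the elements $\kappa^I_*[M]\in\pi_n\KSp$.
\end{defn}

\begin{lem}\label{lem:lift}
The class $\kappa^I$ lifts to a map $f^I:\MSpinh\to Y_{|I|}$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:ABP}(i), it suffices to lift the product $K_m\wedge\ksp\to\KSp$ to $Y_m$. For even $m$, the source has no homotopy below degree $4m$, so the lift exists.

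For odd $m$, periodicity reduces us to $m=1$. The product $\ko\langle2\rangle\wedge\ksp\to\KSp$ lifts to $\ksp\langle2\rangle=\ksp\langle4\rangle\simeq\Sigma^4\ko$. The obstruction to lifting further to $\Sigma^4F$ is the pullback $u$ of the generator of $H^4\Sigma^4\ko$, so $\Sq^1u=\Sq^2u=0$. By Theorem~\ref{thm:stong}, we can write $u=a\,x_2q_2+b\,x_4q_0$ with $a,b\in\F$. Then $\Sq^1u=a(x_3q_2+x_2q_3)$, so $a=0$. Now $\Sq^2u=b(x_6q_0+x_4q_2)$, so $b=0$.
\end{proof}

The lifts with $|I|$ odd are the \emph{elephant classes} of \cite{BM26}.

\begin{setup}\label{setup:f}
Fix arbitrary lifts $f^I$, and let $Y=\bigvee_{I\in\Part}Y_{|I|}$. In each degree only finitely many summands have non-zero homotopy, so this wedge is also a product. The $f^I$ therefore define a map $f:\MSpinh\to Y$.

Let $\iota_I\in H^{4|I|}Y$ be the bottom class of the summand indexed by $I$, and let $B_m$ be the span of the $\iota_I$ with $|I|=m$. By Lemma~\ref{lem:Y}(ii), $\Sq^1$ annihilates $B_m$.
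\end{setup}

\begin{lem}\label{lem:value}
Let $\alpha:S^{4m}\to\MSpinh$ represent a closed $\Spinh$-manifold $M$, and let $|I|=m$. Then $\alpha^*f^*\iota_I\in H^{4m}S^{4m}=\F$ is the mod $2$ reduction of the Pontryagin number $p_I(\nu)[M]$.
\end{lem}
\begin{proof}
The map $c\varphi^h$ is multiplication by $\pm2$ on $\pi_0$, so $\ch(c\varphi^h)$ is $\pm2$ times the Thom class plus terms of higher degree. By \eqref{eq:ch}, the leading term of $\ch(c\kappa^I)$ is then $\pm2p_I(\nu)$ times the Thom class. Hence
\[
c\kappa^I\alpha=\pm2\,p_I(\nu)[M]\in\pi_{4m}\KU\cong\Z.
\]
By Lemma~\ref{lem:Y}(i), $f^I\alpha$ is $p_I(\nu)[M]$ times a generator of $\pi_{4m}Y_m$. By the Hurewicz theorem, the bottom class of $Y_m$ is non-zero on this generator.
\end{proof}

The following is all that we need to know about $f$.

\begin{prop}\label{prop:indecomposable}
If $v\in B_m$ is non-zero, then $f^*v\notin\A_+H^*\MSpinh$.
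\end{prop}
\begin{proof}
For a partition $L=(\ell_1,\dots,\ell_r)$ of $m$, let $M_L=\CP^{2\ell_1}\times\dots\times\CP^{2\ell_r}$. This manifold is complex, hence $\Spin^c$, hence $\Spinh$.

The matrix $(p_I(\nu)[M_L])_{|I|=|L|=m}$ has odd determinant, by Thom's classical calculation \cite[\S16]{MS74}. Indeed, the monomial symmetric functions $s_I$ of the Pontryagin roots are integral linear combinations of the $p_I$, so it is enough to check this for $(s_I(\nu)[M_L])$. By the product formula, $s_I(\nu)[M_L]$ vanishes unless $I$ refines $L$, and
\[
s_L(\nu)[M_L]=\prod_js_{\ell_j}(\nu)[\CP^{2\ell_j}]=(-1)^r\prod_j(2\ell_j+1).
\]
So this matrix is triangular with odd diagonal entries.

By Lemma~\ref{lem:value}, one of the $M_L$ therefore gives a map $\alpha:S^{4m}\to\MSpinh$ with $\alpha^*f^*v\neq0$. But $\alpha^*$ annihilates $\A_+H^*\MSpinh$, because $\A_+$ acts trivially on $H^*S^{4m}$.
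\end{proof}

\section{Margolis homology and $H^*\MSpinh$}\label{sec:margolis}

Next we compare $H^*\MSpinh$ with $H^*Y$ as abstract modules. The map $f$ plays no part in this section.

\begin{defn}
For two modules over $\A$, or two modules over $\A_1$, write $B\sim B'$ if $B\oplus P\cong B'\oplus P'$ for some free modules $P$ and $P'$.
\end{defn}

This equivalence relation is preserved by direct sums and by $(-)_\A$. It is also preserved by tensoring with a fixed module, since over a Hopf algebra the tensor product of a free module with any module is free.

\begin{lem}\label{lem:stable}
If a map $B\to B'$ of bounded below $\A_1$-modules of finite type is an isomorphism on Margolis homology, then $B\sim B'$.
\end{lem}
\begin{proof}
Extend the map to a surjection $B\oplus P\to B'$, where $P$ is free, bounded below, and of finite type. The kernel has no Margolis homology, so it is free by Theorem~\ref{thm:AM}. Free $\A_1$-modules are injective, so the surjection splits.
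\end{proof}

We have $H^*X=\F[w_2,w_3]U$, where $U$ is the Thom class. The action of $\A_1$ is given by
\begin{alignat*}{3}
\Sq^1w_2&=w_3,\qquad&\Sq^1w_3&=0,\qquad&\Sq^1U&=0,\\
\Sq^2w_2&=w_2^2,\qquad&\Sq^2w_3&=w_2w_3,\qquad&\Sq^2U&=w_2U.
\end{alignat*}
It follows that
\[
Q_0(w_2^iw_3^jU)=i\,w_2^{i-1}w_3^{j+1}U,\qquad Q_1(w_2^iw_3^jU)=(i+j+1)\,w_2^iw_3^{j+1}U.
\]
We can now read off bases for Margolis homology. For $E$, use the exact sequence $0\to\Sigma E\to\A_1\to\F\to0$, which shows that $H(E;Q_i)$ is spanned by the element $Q_i$.
\[
\begin{array}{c|cccc}
 & J & Q & E & H^*X\\ \hline
Q_0 & x_4 & q_0 & e_0 & w_2^{2n}U\quad(n\geq0)\\
Q_1 & x_4 & q_2 & \Sq^2e_0+\Sq^1e_1 & w_2^{2n+1}U\quad(n\geq0)
\end{array}
\]

\begin{lem}\label{lem:three}
As $\A_1$-modules,
\[
\textup{(i) }J\otimes J\sim\Sigma^8\F,\qquad\textup{(ii) }J\otimes Q\sim\Sigma^4E,\qquad\textup{(iii) }H^*X\sim\bigoplus_{n\geq0}J_n\otimes Q.
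\]
\end{lem}
\begin{proof}
In each case we give a map from the right side to the left. The table and the K\"unneth isomorphism show that it is an isomorphism on Margolis homology, so Lemma~\ref{lem:stable} applies.

(i) Send the generator to $\omega=\sum_{i=2}^6x_ix_{8-i}$. The Cartan formula gives $\Sq^1\omega=\Sq^2\omega=0$, and
\[
\omega=x_4x_4+Q_0(x_2x_5+x_5x_2)=x_4x_4+Q_1(x_2x_3+x_3x_2).
\]

(ii) Send $e_0\mapsto x_4q_0$ and $e_1\mapsto x_2q_3$. The relations of $E$ hold, since $\Sq^1(x_4q_0)=0$ and $\Sq^3(x_4q_0)=x_4q_3=\Sq^2(x_2q_3)$. The class $x_4q_0$ generates $H(J\otimes Q;Q_0)$, and
\[
\Sq^2e_0+\Sq^1e_1\mapsto x_6q_0+x_4q_2+x_3q_3=x_4q_2+Q_1(x_3q_0).
\]

(iii) Since $\Sq^1w_2^4=\Sq^2w_2^4=\Sq^3w_2=0$, there are maps $J_n\to H^*\BSO(3)$ sending the generator of $J_{2k}$ to $w_2^{4k}$ and the generator of $J_{2k+1}$ to $w_2^{4k+1}$. In both cases, the element spanning the Margolis homology of $J_n$ goes to $w_2^{2n}$. Since $\Sq^1U=0$ and $\Sq^2\Sq^3U=\Sq^2(w_3U)=0$, there is also a map $Q\to H^*X$ with $q_0\mapsto U$ and $q_2\mapsto w_2U$. Multiplying gives maps $J_n\otimes Q\to H^*X$. These send the generators of $Q_0$- and $Q_1$-homology to $w_2^{2n}U$ and $w_2^{2n+1}U$, respectively.
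\end{proof}

\begin{prop}\label{prop:abstract}
As $\A$-modules, $H^*\MSpinh\sim H^*Y$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:three}(i) gives $J_m\otimes J_n\sim J_{m+n}$, and Lemmas~\ref{lem:three}(ii) and~\ref{lem:Y}(ii) give $(J_m\otimes Q)_\A\sim H^*Y_m$. Recall the standard isomorphism $B_\A\otimes C\cong(B\otimes C)_\A$ for an $\A_1$-module $B$ and an $\A$-module $C$. By Lemma~\ref{lem:shear}, Theorem~\ref{thm:ABP}(ii), and Lemma~\ref{lem:three}(iii),
\[
H^*\MSpinh\sim\bigoplus_{I\in\Part_1}(J_{|I|}\otimes H^*X)_\A\sim\bigoplus_{I\in\Part_1}\bigoplus_{n\geq0}(J_{|I|}\otimes J_n\otimes Q)_\A\sim\bigoplus_{I\in\Part_1}\bigoplus_{n\geq0}H^*Y_{|I|+n}.
\]
Every partition is obtained in exactly one way by adjoining $n$ ones to some $I\in\Part_1$. The last sum is therefore $H^*Y$.
\end{proof}

\section{The splitting of $\MSpinh$}\label{sec:splitting}

To combine Propositions~\ref{prop:indecomposable} and~\ref{prop:abstract}, we show that the invertibility of an endomorphism of $N:=H^*Y$ can be tested on bottom classes.

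\begin{lem}\label{lem:rigid}
Let $g:N\to N$ be $\A$-linear. If $g(v)\notin\A_+N$ for all $m$ and all non-zero $v\in B_m$, then $g$ is an isomorphism.
\end{lem}
\begin{proof}
Let $N_m$ be the sum of the summands with $|I|\leq m$, and put $N_{-1}=0$. By Lemma~\ref{lem:Y}(ii), $N_m$ is the submodule generated by all elements of degree at most $4m+1$. Thus $g$ preserves $N_m$ and induces an endomorphism $g_m$ of $N_m/N_{m-1}$.

In degree $4m$, this quotient is $B_m$, while $N_{m-1}$ is contained in $\A_+N$. So $g_m$ is injective in degree $4m$, and hence bijective there. If $m$ is even, the quotient is generated in this degree, so $g_m$ is onto.

If $m$ is odd, the quotient is $B_m\otimes E_\A$, with $B_m$ regarded as a trivial module in degree $4m$. Its non-zero elements of degree $4m+1$ have the form $v\otimes e_1$ with $v\neq0$. Write $g_m(v\otimes e_0)=v'\otimes e_0$, where $v'\neq0$ by the previous paragraph. Then
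\[
\Sq^2g_m(v\otimes e_1)=\Sq^3g_m(v\otimes e_0)=v'\otimes\Sq^3e_0\neq0.
\]
So $g_m$ is bijective in degree $4m+1$ as well, and again $g_m$ is onto.

By induction, $g(N_m)=N_m$ for all $m$. Thus $g$ is onto. Since $N$ is finite in each degree, $g$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:abstract}, there is an isomorphism $H^*\MSpinh\oplus P\cong N\oplus P'$ with $P$ and $P'$ free. Let $(g,h)$ be the composite
\[
N\xrightarrow{f^*}H^*\MSpinh\subset H^*\MSpinh\oplus P\cong N\oplus P'.
\]
Let $v\in B_m$ be non-zero. Proposition~\ref{prop:indecomposable} gives $(g(v),h(v))\notin\A_+N\oplus\A_+P'$. On the other hand, $\Sq^1h(v)=0$ and a free module has no $\Sq^1$-homology, so $h(v)\in\A_+P'$. Hence $g(v)\notin\A_+N$, and $g$ is an isomorphism by Lemma~\ref{lem:rigid}.

It follows that $(g,h)$ is injective with cokernel isomorphic to $P'$. In other words, $f^*$ is injective and $\coker(f^*)\oplus P\cong P'$. The $\A$-module $\coker(f^*)$ is therefore projective. It is also bounded below, so it is free.

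Let $Z\subset H^*\MSpinh$ be a set of homogeneous lifts of a basis of $\coker(f^*)$. This set is finite in each degree, so $f$ and the classes in $Z$ define a map
\[
\MSpinh\to Y\vee\bigvee_{z\in Z}\Sigma^{\deg z}H\Z/2\Z.
\]
By construction, this map is an isomorphism on mod 2 cohomology. Both sides are connective and have finitely generated integral homology in each degree. The homology groups of the cofiber are thus finite of odd order, and the map is a 2-local equivalence.
\end{proof}

\section{Characterizing $\Spinh$ cobordism classes}\label{sec:numbers}

Finally, we deduce the detection theorem by taking homotopy groups.

\begin{proof}[Proof of Theorem~\ref{thm:numbers}]
Both kinds of characteristic numbers are additive cobordism invariants. So suppose that they all vanish for $M$; we must show that $[M]=0$.

By Lemma~\ref{lem:Y}(i), $f^I_*[M]=0$ for all $I$. In the notation of Lemma~\ref{lem:shear}, we have $w_i(V)=w_i(\nu)$ for $i=2,3$, and $w(W)=w(\nu)w(V)^{-1}$. Since $H^*\BSpin$ is generated by Stiefel--Whitney classes \cite[p.~292]{Sto68}, the ring $H^*\BSpinh$ is generated by the $w_i(\nu)$. Thus every $z\in Z$ vanishes on $[M]$. By the splitting just proved, $[M]$ has odd order.

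It remains to exclude odd torsion. Both $\pi_*\MSpin[\frac12]\cong\pi_*\MSO[\frac12]$ and $H_*(X;\Z[\frac12])$ are free over $\Z[\frac12]$ and concentrated in degrees divisible by 4 (see \cite{Sto68}). The Atiyah--Hirzebruch spectral sequence for $\pi_*(\MSpin\wedge X)[\frac12]$ therefore collapses, and these groups are torsion-free. Hence $[M]=0$.
\end{proof}

\end{document}
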